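\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\chat}{\widehat{\mathbb{C}}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\title[Stability of finite type meromorphic maps]{A short proof of the stability theorem for finite type meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

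\begin{document}

\begin{abstract}
Astorg, Benini and Fagella characterized $\JJ$-stability in natural families of finite type meromorphic maps by five equivalent conditions, and deduced that stable parameters are open and dense. We give a short, self-contained proof of both statements. The two transcendental difficulties are to keep periodic points away from the essential singularity and to produce attracting cycles from asymptotic values. Each is settled by one estimate for univalent functions on a half-plane. No quasiconformal estimate is used, and entire maps need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a family of dynamical systems is whether most of its members keep their qualitative behaviour when perturbed. For rational maps, Ma\~n\'e, Sad and Sullivan \cite{mss} and Lyubich \cite{lyu} gave a positive answer: near each parameter in an open and dense set, the Julia set moves holomorphically. The motion is obtained by continuing the repelling cycles and applying the $\la$-lemma.

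For a transcendental map this continuation may break down because a periodic point runs into the essential singularity. Eremenko and Lyubich \cite{el} excluded this for entire maps with finitely many singular values. With poles it does happen, and the stability theorem for meromorphic maps was proved much later, by Astorg, Benini and Fagella \cite{abf}. Their proof has three main steps. First, a cycle tending to infinity forces some singular value to be active; this uses the growth estimates in tracts from \cite{el} and a comparison of spiralling curves under quasiconformal maps. Second, a non-persistent virtual cycle is a limit of attracting cycles; this uses quasiconformal distortion. Third, parameters at which an attracting cycle disappears are limits of parabolic parameters.

In \cite{abf2} the same authors gave a second proof of density, and of a local form of the equivalence of conditions (1)--(3) below, valid for all finite type maps in the sense of Epstein. It follows backward orbits instead of cycles. It uses the Ahlfors island property and a branched covering lemma from \cite{abf}, and it singles out a class of exceptional maps, including the entire ones, which need their own arguments.

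Our purpose is to prove the full theorem of \cite{abf} with the tools of the rational case and two classical inequalities for univalent functions. We show that the first two steps above, in the form actually needed, have brief proofs, and that the third can be omitted.

\subsection*{Statement of results}

A \emph{meromorphic map} is a transcendental meromorphic function $f:\C\to\chat$, possibly entire. (For rational maps the results are those of \cite{mss,lyu}.) It has \emph{finite type} if the set $S(f)\subset\chat$ of its critical and asymptotic values is finite.

\begin{defi}[Natural family]
Let $M$ be a connected complex manifold and $f$ a finite type meromorphic map. Meromorphic maps $f_\la$, $\la\in M$, form a \emph{natural family} if
\[
f_\la=\phi_\la\circ f\circ\psi_\la^{-1},
\]
where $\phi_\la$ and $\psi_\la$ are quasiconformal homeomorphisms of $\chat$, holomorphic in $\la$, and $\psi_\la(\infty)=\infty$.
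\end{defi}

We fix such a family for the whole paper. Its singular values are the finitely many holomorphic functions $v(\la)=\phi_\la(v)$, $v\in S(f)$, and their graphs are disjoint. We write
\[
v_n(\la):=f_\la^n(v(\la)),\qquad n\ge0.
\]
This function is defined, and holomorphic with values in $\chat$, on the open set where $v_0,\dots,v_{n-1}$ are finite.

\begin{defi}[Passive values, truncated parameters]
The singular value $v$ is \emph{passive} at $\la_0$ if, on some neighbourhood of $\la_0$, either one of the $v_n$ is identically $\infty$, or all the $v_n$ are defined and form a normal family. The parameter $\la_0$ is \emph{truncated of order $n$} if, for some singular value, $v_n(\la_0)=\infty$ but $v_n\not\equiv\infty$ near $\la_0$.
\end{defi}

Both notions are taken from \cite{abf}. At a truncated parameter some singular value fails to be passive. The first result says that cycles can be lost only at such parameters.

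\begin{thmA}[Periodic points stay in the domain]
Let $n\geq1$, and suppose that $\la_0$ is not truncated of any order less than $n$. Let $(\la(t),z(t))$, $0\le t<1$, be a path in $M\times\C$ such that $f^n_{\la(t)}(z(t))=z(t)$ and $\la(t)\to\la_0$ as $t\to1$. Then, as $t\to1$, the path $z(t)$ accumulates at a point $z\in\C$ with $f_{\la_0}^n(z)=z$.
\end{thmA}

The second says that truncation creates attracting cycles. By \emph{period} we always mean exact period.

\begin{thmB}[Attracting cycles near truncated parameters]
There is $N_0\ge0$, depending only on the family, such that every truncated parameter of order $n>N_0$ is a limit of parameters having an attracting cycle of period greater than $n$.
\end{thmB}

From these we deduce the main results of \cite{abf}, stated there as Theorem E and Corollary F. A parabolic cycle is called \emph{persistent} if it continues holomorphically to all nearby parameters with constant multiplier.

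\begin{thmC}[Characterizations of $\JJ$-stability]
For a simply connected domain $U\subset M$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item The Julia set moves holomorphically over $U$.
\item All singular values are passive at all points of $U$.
\item The periods of the attracting cycles of the maps $f_\la$, $\la\in U$, are bounded.
\item The number of attracting cycles of $f_\la$ is the same for all $\la\in U$.
\item No $f_\la$ with $\la\in U$ has a non-persistent parabolic cycle.
\end{enumerate}
\end{thmC}

\begin{corD}[Density of $\JJ$-stability]
The $\JJ$-stable parameters form an open and dense subset of $M$.
\end{corD}

Theorems A and B are variants of the theorems with the same letters in \cite{abf}. The originals contain finer information on virtual cycles, which is not needed here and which we do not reprove.

Several ideas below come from earlier work. The Koebe estimate in Section~\ref{sec:A} is that of \cite[Lemma 1]{el}, and contraction in logarithmic coordinates was used by Rempe \cite{rem} to compare different maps near infinity. In Section~\ref{sec:B}, an exponential contraction is played against a polynomial lower bound for the derivative of a Riemann map, as in \cite[Section 4]{abf}, where the lemma behind that bound is credited to Rempe. Lemma~\ref{lem:shoot} is the Shooting Lemma of \cite{abf}, with a shorter proof. Section~\ref{sec:bif} follows the rational model of \cite{mss} and \cite[Section 4.1]{mcm}.

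The simplification has three sources. We apply the contraction argument directly to $f_\la^n$, so that the limiting cycle never has to be analysed. We parametrize tracts holomorphically in $\la$, so that the multiplier in Theorem B is an explicit quotient. Finally, the parameters that are not truncated up to a given order form a connected set, and counting attracting cycles on this set replaces the approximation by parabolic parameters.

\subsection*{Structure of the paper}
Section~\ref{sec:prel} lists the classical results we use and proves the lifting and shooting lemmas. Theorems A and B are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Theorem C and Corollary D in Section~\ref{sec:bif}.

\section{Preliminaries}\label{sec:prel}

A \emph{ball} in $M$ is a ball in some chart, and a \emph{line} is the intersection of a ball with a complex line through its centre.

\subsection{Dynamics and tracts}

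Let $f$ be a finite type meromorphic map. We use the following classical facts; see \cite{ber} for the first two and \cite[Chapter XI]{nev} for the third.

\begin{enumerate}[(F1)]
\item The Julia set $\JJ(f)\subset\chat$ is compact and perfect. It contains $\infty$ and the parabolic cycles, and no attracting cycle. Repelling periodic points form a dense subset of it. A point $z\in\C$ belongs to $\JJ(f)$ if and only if $f(z)$ does.
\item Each attracting cycle attracts a singular value. Hence there are at most $\#S(f)$ of them.
\item Over $\chat\setminus S(f)$, the map $f$ is a covering of infinite degree. Let $\Delta$ be a disc about $v\in S(f)$ containing no other singular value. On each component $W$ of $f^{-1}(\Delta)$, either $f$ is conformally equivalent to $z\mapsto z^d$ on the unit disc, with $0$ corresponding to $v$, or $f:W\to\Delta\setminus\{v\}$ is a universal covering. In the second case $W$ is called a \emph{tract}, and $z\to\infty$ as $f(z)\to v$ with $z\in W$. Tracts occur exactly when $v$ is an asymptotic value.
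\end{enumerate}

The points at which a given iterate is either undefined or has a fixed point form a closed countable set, which is nowhere dense in the perfect set $\JJ(f)$. So, for every $N$, the repelling points of period greater than $N$ are still dense in $\JJ(f)$.

If $g$ is univalent on the disc $\D(w,\delta)$, the inequalities of Koebe and Bieberbach state that
\begin{equation}\label{eq:koebe}
g(\D(w,\delta))\supset \D\bigl(g(w),\tfrac{\delta}{4}|g'(w)|\bigr),
\qquad
\left|\frac{g''(w)}{g'(w)}\right|\le\frac4\delta .
\end{equation}

We also use standard properties of analytic sets \cite{gr}. A proper analytic subset of a connected manifold has dense and connected complement. The irreducible components of an analytic set form a locally finite family. On an irreducible analytic set, proper analytic subsets are nowhere dense and non-constant holomorphic functions are open.

\subsection{Holomorphic motions and $\JJ$-stability}

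A \emph{holomorphic motion} of $X\subset\chat$ over a domain $U\subset M$ is a family of injections $H_\la:X\to\chat$, $\la\in U$, such that $H_{\la_0}$ is the identity for some $\la_0$ and each map $\la\mapsto H_\la(x)$ is holomorphic. We call these maps the \emph{leaves} of the motion. By the $\la$-lemma \cite{mss,lyu}, the motion extends to a holomorphic motion of $\overline X$, continuous on $U\times\overline X$.

The Julia set \emph{moves holomorphically} over $U$ if there is a motion with $H_\la(\JJ(f_{\la_0}))=\JJ(f_\la)$ and $H_\la\circ f_{\la_0}=f_\la\circ H_\la$ on $\JJ(f_{\la_0})\cap\C$. Then the constant $\infty$ is a leaf, and $f_\la$ sends every other leaf to a leaf. A parameter is \emph{$\JJ$-stable} if the Julia set moves holomorphically over one of its neighbourhoods.

\subsection{Natural families}

Any $\la_0$ can serve as base point: after composing $\phi_\la$ and $\psi_\la$ with fixed homeomorphisms, we may assume that both are the identity at $\la_0$ and that $f=f_{\la_0}$. By the $\la$-lemma, $\phi_\la^{\pm1}(z)$, $\psi_\la^{\pm1}(z)$ and $f_\la(z)$ are continuous in $(\la,z)$. The last of these is holomorphic. Indeed, in a chart at $f(z)$ and as $\la\to\la_0$,
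\[
\phi_\la(f(z))-f_\la(z)=f_\la(\psi_\la(z))-f_\la(z)=(f'(z)+o(1))(\psi_\la(z)-z),
\]
so $\la\mapsto f_\la(z)$ is complex differentiable at the arbitrary point $\la_0$.

\begin{lem}[Lifts]\label{lem:lift}
Let $V\subset M$ be a ball, and let $Y$ be a point or a half-plane. Let $\sigma:V\times Y\to\chat$ be holomorphic, with $\sigma(\la,w)\notin S(f_\la)$ for all $(\la,w)$. Then there is a holomorphic map $G:V\times Y\to\C$ with $f_\la(G(\la,w))=\sigma(\la,w)$. Its value at one point can be any solution of this equation.
\end{lem}

\begin{proof}
The continuous map $\phi_\la^{-1}(\sigma(\la,w))$ avoids $S(f)$, and $V\times Y$ is simply connected. Lift this map through the covering $f$, and apply $\psi_\la$ to the lift. The result is holomorphic by the implicit function theorem.
\end{proof}

\begin{lem}[Injective or periodic]\label{lem:dich}
Let $V$ be a ball and $\HH$ a half-plane bounded by a vertical line. Let $a:V\to\C$ and $G:V\times\HH\to\C$ be holomorphic, with $f_\la^n(G(\la,w))=a(\la)+e^w$. Then $G(\la,w)$ is never a critical point of $f_\la^n$. Moreover, either $G(\la,\cdot)$ is injective for every $\la\in V$, or $G(\la,w+2\pi i d)\equiv G(\la,w)$ for some integer $d\ge1$.
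\end{lem}

\begin{proof}
Differentiating in $w$ gives the first claim. If $G(\la,w+\tau)=G(\la,w)$ at one point, with $\tau\ne0$, then $\tau\in2\pi i\Z$. The subset of $V\times\HH$ where this equality holds is closed. It is open by the first claim and the implicit function theorem.
\end{proof}

For a domain $U\subset M$, let $U_n$ be the set of parameters in $U$ that are not truncated of any order less than $n$. Thus $U=U_0\supset U_1\supset\cdots$.

\begin{lem}[Truncated parameters]\label{lem:Un}
Each $U_n$ is open, connected and dense in $U$, and $U_n\setminus U_{n+1}$ is a proper analytic subset of $U_n$. Each $v_n$ is defined either on all of $U_n$ or nowhere on $U$. There is $N_0\ge0$ such that no $v_n$ with $n>N_0$ is identically $\infty$ on a non-empty open subset of $M$.
\end{lem}

\begin{proof}
We argue by induction on $n$. If $v_n$ is defined on $U_n$ and is not identically $\infty$, then $v$ contributes the proper analytic set $\{v_n=\infty\}$ to $U_n\setminus U_{n+1}$, and $v_{n+1}$ is defined off this set. Otherwise $v$ contributes nothing, and $v_{n+1}$ is defined nowhere on $U_n$, hence nowhere on $U$, because its domain is open. This proves the first two assertions.

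Now take $U=M$. If $v_n\equiv\infty$ on a non-empty open set, then $v_n\equiv\infty$ on $U_n$, and $v_{n+1}$ is nowhere defined. So this happens for at most one $n$ for each singular value.
\end{proof}

\subsection{A shooting lemma}

\begin{lem}\label{lem:hurwitz}
Let $V$ be a ball about $\la_0$ and $\Delta\subset\C$ a disc. Let $\sigma_k:V\to\C\setminus\Delta$ be holomorphic, with $\sigma_k(\la_0)\to\infty$. Let $h_k:V\to\chat$ be holomorphic and converge locally uniformly to $h$, where $h(\la_0)=\infty$. Let $L$ be a line through $\la_0$ on which $h\not\equiv\infty$. Then there are $\la_k\to\la_0$ in $L$ such that $h_k(\la_k)=\sigma_k(\la_k)$ for all large $k$.
\end{lem}

\begin{proof}
Let $b$ be the centre of $\Delta$. The functions $1/(\sigma_k-b)$ are uniformly bounded, have no zeros, and tend to $0$ at $\la_0$. By the theorems of Montel and Hurwitz they tend to $0$ locally uniformly. Thus $1/(h_k-b)-1/(\sigma_k-b)$ converges near $\la_0$ to $1/(h-b)$, whose restriction to $L$ has an isolated zero at $\la_0$. Apply Hurwitz's theorem once more.
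\end{proof}

\begin{lem}[Shooting]\label{lem:shoot}
Suppose that $v_n(\la_0)=\infty$ and that $v_n\not\equiv\infty$ on a line $L$ through $\la_0$. Let $\sigma$ be holomorphic near $\la_0$, with $\sigma(\la_0)\notin S(f_{\la_0})$. Then there are $\la_k\to\la_0$ in $L\setminus\{\la_0\}$ such that $v_{n+1}(\la_k)=\sigma(\la_k)$.
\end{lem}

\begin{proof}
Choose a disc $\Delta$ and a small ball $V$ about $\la_0$ such that $\sigma(\la)\notin S(f_\la)\cup f_\la(\Delta)$ for $\la\in V$. By (F3), the point $\sigma(\la_0)$ has a sequence of preimages tending to $\infty$. Lemma~\ref{lem:lift} continues them to maps $\sigma_k:V\to\C\setminus\Delta$ with $f_\la(\sigma_k(\la))=\sigma(\la)$. Apply Lemma~\ref{lem:hurwitz} with $h_k=v_n$. We have $\la_k\ne\la_0$ because $\sigma_k$ is finite.
\end{proof}

\section{Periodic points stay in the domain. Proof of Theorem A}\label{sec:A}

We shall write the logarithm of a large periodic point as the fixed point of a contraction that depends continuously on $\la$.

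\begin{proof}[Proof of Theorem A]
Put $f=f_{\la_0}$ and suppose that the conclusion fails. By continuity, every accumulation point of $z(t)$ is then sent to $\infty$ by $f^j$ for some $0\le j<n$. The accumulation set is thus countable. It is also connected, so it is a single point. Replacing $z(t)$ by $f^j_{\la(t)}(z(t))$, we may assume that $z(t)\to\infty$.

After conjugating the family by a translation, $f^n(0)$ is defined and finite. Choose a ball $V$ about $\la_0$, a disc $\Delta$ about $0$ and $R>0$ such that, for all $\la\in V$:
\begin{enumerate}[(a)]
\item $f_\la^n$ is defined and $|f_\la^n|<R$ on $\Delta$;
\item $|v_j(\la)|<R$ whenever $v$ is a singular value, $j<n$, and $v_j(\la)$ is defined and finite.
\end{enumerate}
Condition (b) can be met because $\la_0$ is not truncated of order less than $n$. Discarding the beginning of the path, we may assume that $\la(t)\in V$ and $|z(t)|>e^8R$ for all $t$. Let $w(t)$ be a continuous logarithm of $z(t)$, and let $\HH=\{\re w>\log R\}$.

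Starting from $G_0(\la,w)=e^w$, we construct holomorphic maps $G_j:V\times\HH\to\C$, $0\le j\le n$, with
\[
f_\la^j(G_j(\la,w))=e^w,\qquad G_j(\la(0),w(0))=f_{\la(0)}^{n-j}(z(0)).
\]
If $j<n$, then $G_j(\la,w)$ is never a singular value $v(\la)$, since $v_j(\la)=e^w$ would contradict (b). So Lemma~\ref{lem:lift} provides $G_{j+1}$. Put $G=G_n$. By (a), $G$ omits $\Delta$.

Both $z(t)$ and $G(\la(t),w(t))$ are continuous solutions of $f_{\la(t)}^n(z)=e^{w(t)}$. They agree at $t=0$, and the second is never a critical point of $f_{\la(t)}^n$. Hence
\begin{equation}\label{eq:fixed}
G(\la(t),w(t))=z(t)=e^{w(t)}\qquad\text{for all }t.
\end{equation}
We now rule out the two alternatives of Lemma~\ref{lem:dich}.

\emph{Suppose that $G$ has period $2\pi id$.} Then $1/G(\la,w)=u(\la,e^{-w/d})$, where $u$ is bounded and holomorphic on the product of $V$ with a punctured disc. By Riemann's theorem $u$ extends across $V\times\{0\}$, and \eqref{eq:fixed} gives $u(\la_0,0)=0$. As $u(\la_0,\cdot)$ is non-constant, it is open, so $G(\la_0,\cdot)$ takes every sufficiently large value. Therefore $|f^n|>R$ on a punctured neighbourhood of $\infty$. But by Picard's theorem $f$ takes values in the open set $f(\Delta)$ at arbitrarily large points, and there $|f^n|<R$ by (a). This is a contradiction.

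\emph{Suppose that every $G(\la,\cdot)$ is injective.} Let $\Gamma$ be the holomorphic logarithm of $G$ with $\Gamma(\la(0),w(0))=w(0)$. By \eqref{eq:fixed}, $\Gamma(\la(t),w(t))=w(t)$ for all $t$. Since $G$ omits $0$, the first part of \eqref{eq:koebe} gives
\[
|\partial_w\Gamma|=\frac{|\partial_wG|}{|G|}\le\frac{4}{\re w-\log R}.
\]
So $\Gamma(\la,\cdot)$ is $\frac12$-Lipschitz on the half-plane $\re w>\log R+8$, which contains the path $w(t)$. Consequently
\[
|w(t)-w(0)|\le\tfrac12|w(t)-w(0)|+|\Gamma(\la(t),w(0))-w(0)|.
\]
The last term is bounded, because $\la(t)\to\la_0\in V$. Hence $w(t)$ is bounded, contradicting $z(t)\to\infty$.
\end{proof}

\section{Attracting cycles near truncated parameters. Proof of Theorem B}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Take $N_0$ from Lemma~\ref{lem:Un}, and let $\la_0$ be truncated of order $n>N_0$. Among all pairs $(v,m)$ with $v_m(\la_0)=\infty$, choose one with $m$ largest. Then $m\ge n>N_0$, so $v(\la_0)$ is finite and $v_m\not\equiv\infty$ on some line $L$ through $\la_0$.

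The points $v_0(\la_0),\dots,v_m(\la_0)$ are distinct. It therefore suffices to find parameters $\la_k\to\la_0$ and attracting periodic points of $f_{\la_k}$ converging to $v(\la_0)$: for large $k$ their periods are at least $m+1$.

\emph{Case 1: $v$ is a critical value.} Write $v(\la)=f_\la(c(\la))$, where $c(\la)=\psi_\la(c)$ is a critical point of $f_\la$. The point $c(\la_0)$ reaches $\infty$ in $m+1$ steps, so by the maximality of $m$ it is not a singular value of $f_{\la_0}$. Lemma~\ref{lem:shoot} gives $\la_k\to\la_0$ with $v_{m+1}(\la_k)=c(\la_k)$. Then $v(\la_k)$ lies on a superattracting cycle.

\emph{Case 2: $v$ is an asymptotic value.} Choose $b\in\C$ with $f_{\la_0}(b)\ne v(\la_0)$. Take a ball $V$ about $\la_0$, a disc $\Delta$ about $b$ and $r>0$ so small that
\[
K(\la,u):=\frac1{f_\la^m(v(\la)+u)-b}
\]
is holomorphic on $V\times\D(0,r)$, and that $\{0<|z-v(\la)|<r\}$ is disjoint from $S(f_\la)\cup f_\la(\Delta)$ for every $\la\in V$. Let $\HH=\{\re w<\log r\}$. By (F3) and Lemma~\ref{lem:lift}, there is a holomorphic map $G:V\times\HH\to\C\setminus\Delta$ with
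\[
f_\la(G(\la,w))=v(\la)+e^w,
\]
such that $G(\la_0,\cdot)$ is a conformal isomorphism onto a tract. In particular $G(\la_0,-k)\to\infty$ as $k\to+\infty$. By Lemma~\ref{lem:dich}, every $G(\la,\cdot)$ is injective.

Apply Lemma~\ref{lem:hurwitz} to $\sigma_k(\la)=G(\la,-k)$ and $h_k(\la)=f_\la^m(v(\la)+e^{-k})$. We obtain $\la_k\to\la_0$ such that $z_k=G(\la_k,-k)$ is fixed by $f_{\la_k}^{m+1}$. Its image $v(\la_k)+e^{-k}$ converges to $v(\la_0)$, so it only remains to estimate $\rho_k=(f_{\la_k}^{m+1})'(z_k)$.

Put $g=1/(G-b)$, which is univalent in $w$. Differentiating the identity
\[
\frac1{f_\la^{m+1}(G(\la,w))-b}=K(\la,e^w)
\]
in $w$ at $(\la_k,-k)$ gives
\[
\rho_k=\frac{e^{-k}\,\partial_uK(\la_k,e^{-k})}{\partial_wg(\la_k,-k)}.
\]
The numerator is $O(e^{-k})$. By \eqref{eq:koebe} we have $|\partial_w^2g/\partial_wg|\le4/(\log r-\re w)$. Integrating along the real axis from $w_0=\log r-1$ to $-k$, we get
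\[
|\partial_wg(\la_k,-k)|\ge\frac{|\partial_wg(\la_k,w_0)|}{(k+\log r)^4}.
\]
Since $\partial_wg(\la_k,w_0)\to\partial_wg(\la_0,w_0)\ne0$, we conclude that $\rho_k=O(k^4e^{-k})$. The cycle is attracting for large $k$.
\end{proof}

\section{The bifurcation locus}\label{sec:bif}

\subsection{Continuation of cycles and of singular orbits}

Fix a domain $U\subset M$ and put
\[
P_n=\{(\la,z)\in U\times\C: f_\la^n(z)=z\},\qquad \rho(\la,z)=(f_\la^n)'(z).
\]
The set $P_n$ is an analytic hypersurface of the open set where $f_\la^n(z)$ is defined. Near a point where $\rho\ne1$, the implicit function theorem shows that $P_n$ is a graph over the parameter, along which the period is constant.

\begin{prop}[Continuation of cycles]\label{prop:cover}
Let $n\ge1$, and assume at least one of the following.
\begin{enumerate}[\rm(i)]
\item No $f_\la$ with $\la\in U$ has a non-persistent parabolic cycle.
\item No $f_\la$ with $\la\in U$ has an attracting cycle of period $n$.
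\end{enumerate}
Then the repelling points of period $n$ form a covering space of $U_n$, possibly empty. So do the attracting points of period $n$.
\end{prop}

\begin{proof}
Let $E\subset P_n$ be either of these two sets. The projection $E\to U_n$ is a local biholomorphism, so it suffices to show that paths lift. If they do not, some path $\la:[0,1]\to U_n$ has a lift to $E$ on $[0,1)$ that does not extend to $t=1$. By Theorem A this lift accumulates at a point $p\in P_n$ over $\la(1)$. If $|\rho(p)|\ne1$, the local graph through $p$ lies in $E$ and extends the lift. Hence $|\rho(p)|=1$.

By local finiteness, some irreducible component $B$ of $P_n$ contains both $p$ and a point of $E$. The function $\rho$ is non-constant on $B$, hence open. So at some point of $B$ it equals a root of unity other than $1$. Near that point $P_n$ is a graph on which $\rho$ is non-constant, and (i) fails. Also, $|\rho|<1$ on a non-empty open subset of $B$. The points of period less than $n$ form a proper analytic subset of $B$, so they cannot fill this open set. Thus (ii) fails too, a contradiction.
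\end{proof}

The next lemma is classical for critical values \cite[Section 4.1]{mcm}; for the general statement compare \cite[Proposition 1.7]{abf2}.

\begin{lem}[Singular values do not cross leaves]\label{lem:leaf}
Suppose that the Julia set moves holomorphically over $U$. If $v(\la_0)\in\JJ(f_{\la_0})$ for some $\la_0\in U$, then $v$ is a leaf.
\end{lem}

\begin{proof}
Take $\la_0$ as base point. Let $s$ be the leaf through $v(\la_0)$, and suppose that $s\not\equiv v$. By (F3) there are a disc $\Delta$ about $v(\la_0)$ and a component $W$ of $f^{-1}(\Delta)$ which contains at most one preimage of $v(\la_0)$, but at least two preimages of every other point of $\Delta$. Choose a ball $V\Subset U$ about $\la_0$ such that $\phi_\la^{-1}(s(\la))\in\Delta$ on $\overline V$.

Since $\JJ(f)$ is perfect, $s$ is a uniform limit on $\overline V$ of other leaves. By Hurwitz's theorem one of them, $\tilde s$, satisfies $\phi_\la^{-1}(\tilde s(\la))\in\Delta$ on $V$ and $\tilde s(\la_1)=v(\la_1)$ for some $\la_1\in V$. The point $\tilde s(\la_0)\ne v(\la_0)$ has two distinct preimages in $W$. Let $y_1,y_2$ be the leaves through them. Since $f_\la(y_i(\la))=\tilde s(\la)$, the continuous maps $\la\mapsto\psi_\la^{-1}(y_i(\la))$ send $V$ into $f^{-1}(\Delta)$, and therefore into $W$. Their values at $\la_1$ are two distinct preimages of $v(\la_0)$ in $W$, which is impossible.
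\end{proof}

\subsection{Proof of Theorem C and Corollary D}

\begin{proof}[Proof of Theorem C]
We prove that $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$, then that $(1)\Rightarrow(5)\Rightarrow(3)$, and finally that $(1)\Rightarrow(4)\Rightarrow(3)$.

\smallskip
$(1)\Rightarrow(2)$. By Lemma~\ref{lem:leaf}, a singular value $v$ either is a leaf or stays in the Fatou set throughout $U$. So either some $v_n$ is the leaf $\infty$, or all the $v_n$ are defined on $U$ and each of them is a leaf or meets no leaf. In the latter case fix three leaves. Each $v_n$ equals one of them or avoids all three, so the family is normal by Montel's theorem.

\smallskip
$(2)\Rightarrow(3)$. No parameter of $U$ is truncated. Suppose that $v$ is attracted by an attracting cycle of period $p$ at $\la_1\in U$, and by one of period $q$ at $\la_2\in U$. By Lemma~\ref{lem:Un} all the $v_n$ are defined on $U$, and by (2) they form a normal family. Choose $n_k\to\infty$ such that $v_{n_k}\to g$ and $v_{n_k+p}\to\tilde g$. The first cycle persists and attracts $v$ near $\la_1$, so $g=\tilde g$ there, and hence on $U$. Now $g(\la_2)$ lies on the second cycle, and $f^p_{\la_2}(g(\la_2))=\tilde g(\la_2)=g(\la_2)$. Thus $q$ divides $p$, and by symmetry $p=q$. By (F2), at most $\#S(f)$ periods occur in $U$.

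\smallskip
$(3)\Rightarrow(1)$. Let $N\ge N_0$ bound the periods. By Theorem B, no parameter of $U$ is truncated of order greater than $N$. So the sets $U_n$, $n>N$, are all equal to one domain $U_\infty$.

We first show that the Julia set moves holomorphically over any simply connected domain $V\subset U_\infty$. By Proposition~\ref{prop:cover}(ii), the repelling points of period greater than $N$ form a union of disjoint holomorphic graphs over $V$, which the dynamics permutes. For every $\la\in V$ these points are dense in $\JJ(f_\la)$. The $\la$-lemma therefore gives a motion of the Julia sets. By Hurwitz's theorem each leaf is either identically $\infty$ or everywhere finite, so the conjugacy relation extends by continuity.

It remains to show that $U_\infty=U$. Otherwise, let $m$ be the largest index with $U_m\ne U_{m+1}$. Then $Z=U_m\setminus U_\infty$ is a proper analytic subset of $U_m$. Take $\la_0\in Z$ and a singular value $v$ such that $v_m(\la_0)=\infty$ and $v_m\not\equiv\infty$. Take two distinct repelling periodic points of $f_{\la_0}$ outside $S(f_{\la_0})$. Continue them as distinct repelling points $x_1(\la),x_2(\la)$ over a ball $V\subset U_m$ about $\la_0$.

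Choose a line $L$ through $\la_0$ on which $\la_0$ is an isolated point of $Z$; then $v_m\not\equiv\infty$ on $L$. For each $i$, Lemma~\ref{lem:shoot} gives $\la_i\in V\setminus Z$ with $v_{m+1}(\la_i)=x_i(\la_i)$. The Julia set moves holomorphically near $\la_i$. There $v$ is a leaf by Lemma~\ref{lem:leaf}, and hence so is $v_{m+1}$. The leaf through the repelling point $x_i(\la_i)$ is periodic, so it is $x_i$. Thus $v_{m+1}=x_i$ near $\la_i$, and therefore on the connected set $V\setminus Z$. This cannot hold for both $i=1$ and $i=2$.

\smallskip
$(1)\Rightarrow(5)$. The leaf through a parabolic point is a holomorphic continuation of that point. It stays in the Julia set, so its multiplier satisfies $|\rho|\ge1$ on $U$. As equality holds at one parameter, $\rho$ is constant.

\smallskip
$(5)\Rightarrow(3)$. Let $a_n(\la)$ be the number of attracting cycles of period $n$. By Proposition~\ref{prop:cover}(i), $a_n$ is constant on the connected set $U_n$. If $a_n>0$ somewhere in $U$, then $a_n>0$ on an open set, and hence on all of the dense set $U_n$. So if periods $n_1<\dots<n_k$ occur in $U$, they occur simultaneously at every parameter of $U_{n_k}$. By (F2), $k\le\#S(f)$.

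\smallskip
$(1)\Rightarrow(4)$. We know that (2) and (5) hold. The first gives $U_n=U$ for all $n$. The second, with Proposition~\ref{prop:cover}(i), shows that every $a_n$ is constant on $U$.

\smallskip
$(4)\Rightarrow(3)$. Attracting cycles persist under perturbation and keep their periods. If their number is constant, no others appear. So the finite set of their periods is locally constant, and hence constant on $U$.
\end{proof}

\begin{rem}
Since (2) is a local condition, (1) is equivalent to the $\JJ$-stability of every parameter in $U$. Also, (5) does not depend on how persistence is defined for cycles of multiplier $1$. Indeed, the proof of Proposition~\ref{prop:cover} shows that a component of $P_n$ on which $\rho$ is non-constant and takes a value of modulus one contains a non-persistent parabolic point with $\rho\neq1$. Only such points were used in proving $(5)\Rightarrow(3)$.
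\end{rem}

\begin{proof}[Proof of Corollary D]
The set of $\JJ$-stable parameters is open by definition. Given a non-empty open subset of $M$, choose in it a parameter $\la_0$ with the largest number of attracting cycles; this is possible by (F2). These cycles persist, so their number is constant on a ball about $\la_0$. By Theorem C, $\la_0$ is $\JJ$-stable.
\end{proof}

\end{document}
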